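\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Nonconvex Hamilton--Jacobi equations on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Hamilton--Jacobi equations on a compact set $K\subset\R^N$ as limits of state constraint problems on prefractal domains. For quasiconvex Hamiltonians we give a local notion of viscosity solution on $K$, and prove comparison and convergence. If $K$ is thin, as are all sets of zero area and the Menger sponge, nonconvexity disappears in the limit: every coercive Hamiltonian with connected sublevel sets is replaced by its quasiconvex envelope. Thinness is also necessary for this among planar sets whose geodesic and Euclidean distances are comparable, and among self-similar sets built on a grid. Finally, on a compact metric space of zero area every local monotone front propagation obeys Huygens' principle.
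\end{abstract}
\begin{description}
\item[MSC 2020:] 35F21, 49L25, 28A80, 35R02.
\item[Keywords:] Sierpinski gasket and carpet, nonconvex Hamiltonian, viscosity solution, state constraint, Huygens' principle.
\end{description}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{HJ}
u_t+H(x,Du)=0\quad\text{in }K\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $K\subset\R^N$ is a fractal, for instance the Sierpinski gasket or carpet, and $H$ is continuous and coercive. We allow $H$ to depend on the direction of the gradient and to be nonconvex, as happens in differential games and in the growth of crystals.

Operators on fractals are usually constructed by approximation, as Kigami did for the Laplacian \cite{ki}. Camilli, Capitanelli and Marchi \cite{ccm} carried out this program for the equation $|Du|=f$ on the gasket, and identified the limit with the metric viscosity solution of Giga, Hamamuki and Nakayasu \cite{ghn}. They observed that this notion is not local and is tied to the eikonal equation, and that no definition was available on the gasket even for a general convex Hamiltonian. They left more general Hamiltonians and more general fractals as open directions.

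The metric theory has since been developed considerably. It covers evolution equations \cite{af,gs,na}, has local formulations \cite{gs,lsz,lw1}, and is stable under perturbations of the space \cite{ma,mn,lw2}. In these works the Hamiltonian sees the gradient only through a slope $|\nabla u|$. Dependence on the direction is well understood on finite networks \cite{im,ls1,ls2}. Thin neighborhoods of a junction with state constraints were studied by Achdou and Tchou \cite{at} in the convex case, and by Lions and Souganidis \cite{ls1} without convexity. The latter is the closest precedent for our approach. Those arguments use the fact that the branch points are isolated, whereas on the gasket they are dense, and the carpet cannot be disconnected by any finite set.

We solve \eqref{HJ} with state constraints on domains $\Om_n$ shrinking to $K$. We assume only that the geodesic distance of $K$ is finite and continuous. For every coercive $H$ the solutions converge to a function $u^H$ on $K$, and the problem is to find the equation that $u^H$ solves. If $H$ is quasiconvex in $p$, we give a local definition of viscosity solution on $K$, prove a comparison principle, and show that $u^H$ is the unique solution. On the gasket, the network approximation of \cite{ccm} converges to the same function.

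Our main result concerns nonconvex Hamiltonians. Call $K$ \emph{thin} if every hyperplane can be approximated by $C^1$ hypersurfaces on which the rectifiable curves of $K$ spend zero length. Every set with $\cH^2(K)=0$ is thin, and so are the Menger sponge and the gaskets of all dimensions. Let $\bar H$ be the quasiconvex envelope of $H$ in $p$. We prove that, \emph{if $K$ is thin and the sublevel sets of $H(x,\cdot)$ are connected, then $u^H$ is the unique solution of}
\begin{equation}\label{HJbar}
u_t+\bar H(x,Du)=0\quad\text{in }K\times(0,\infty),\qquad u(\cdot,0)=u_0
\end{equation}
(Theorem \ref{main}). In particular, an arbitrary positive anisotropic speed produces fronts that are balls of a Finsler distance, which is false in the plane. We also show that thinness is necessary for this conclusion in two classes of sets (Theorem \ref{converse}). One consists of the planar sets whose geodesic distance is comparable to the Euclidean one. The other consists of the self-similar sets built on a grid, where the criterion becomes the absence of flat discs.

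The reason for the loss of nonconvexity is geometric. Suppose that a sublevel set contains two sides $[a,b]$ and $[b,c]$ of a triangle. The wedge $\min\{a\cdot x,c\cdot x\}$ can fail to be a subsolution only along its crease. On a thin set the crease can be moved to a position that curves do not see, and there the wedge can be flattened so as to have gradient $b$. Thus the third side of the triangle is added to the sublevel set, and repeating the operation fills the convex hull.

The phenomenon does not depend on the embedding or on the state constraints. We prove that on any compact metric space with $\cH^2=0$, every local monotone evolution of fronts, with speed bounded above and below, is the growth of balls for some asymmetric distance (Theorem \ref{huygens}). In this sense the eikonal equation is the only first order geometric equation on such a space.

Section \ref{s2} introduces thin sets and the assumptions. Section \ref{s3} treats the problem on the prefractals, and Section \ref{s4} the convexification of supersolutions. The equation on $K$ is studied in Section \ref{s5}, and the converse in Section \ref{s6}. Section \ref{s7} deals with metric spaces, and Section \ref{s8} with extensions and with what remains open.

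\section{The fractal set}\label{s2}

Let $N\ge2$ and let $K\subset\R^N$ be compact and nonempty. A \emph{curve} is a Lipschitz map $\g:[0,l]\to\R^N$, $l\ge0$, with $|\dot\g|=1$ a.e. The geodesic distance $d(x,y)$ is the infimum of the lengths of the curves in $K$ joining $x$ to $y$. For the usual gaskets, carpets and sponges there is $Q\ge1$ such that
\begin{equation}\label{Q}
d(x,y)\le Q|x-y|\qquad\forall x,y\in K,
\end{equation}
but we need this only in Section \ref{s6}. We write $\cH^k$ for Hausdorff measure, $|A|$ for the Lebesgue measure of $A\subset\R$, $\co$ for the convex hull, and $\sigma_C(q)=\max_{p\in C}p\cdot q$ for the support function of a compact convex set.

\begin{Definition}\label{thin}
A closed set $\Sigma\subset\R^N$ is \emph{negligible} if $|\g^{-1}(\Sigma)|=0$ for every curve $\g$ in $K$. The set $K$ is \emph{thin} if, for every affine function $\ell$ and every $\e>0$, there is $h\in C^1(\R^N)$ such that $\{h=0\}$ is negligible and
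\[
|h-\ell|+|Dh-D\ell|\le\e\qquad\text{on }K.
\]
\end{Definition}

Thinness is invariant under affine changes of coordinates. By the area formula, $\Sigma$ is negligible whenever $\cH^1(K\cap\Sigma)=0$.

We say that $K$ is a \emph{grid self-similar set} if, in suitable affine coordinates,
\[
K=\bigcup_{a\in A}b^{-1}(K+a)\qquad\text{for a finite set }A\subset\Z^N\text{ and an integer }b\ge2.
\]
A \emph{flat disc} is a disc in a two-dimensional affine plane. The gaskets of all dimensions, the carpet and the Menger sponge are grid self-similar, and they contain no flat disc because they have topological dimension one.

\begin{Proposition}\label{examples}
The set $K$ is thin if $\cH^2(K)=0$, or if it is grid self-similar and contains no flat disc.
\end{Proposition}
\begin{proof}
If $\cH^2(K)=0$, Eilenberg's inequality \cite[Theorem 7.7]{mat} gives $\cH^1(K\cap\{\ell=c\})=0$ for a.e.\ $c$, and we take $h=\ell-c$.

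In the second case, the closed set $T=K+\Z^N$ satisfies $bT\subset T$. Let $\g$ be a curve in $K$ with derivative $q\ne0$ at an interior point $s$. Choose $z_k\in\Z^N$ such that $b^k\g(s)-z_k\to z$ along a subsequence. For every $r\in\R$,
\[
T\ni b^k\g(s+b^{-k}r)-z_k\to z+rq .
\]
Thus $T$ contains the closure of $z+\R q+\Z^N$. If $q$ were not parallel to an integer vector, this closure would contain a plane by Kronecker's theorem. Then $K$ would contain a flat disc by Baire's theorem. Hence $\dot\g$ is a.e.\ parallel to an integer vector.

Now approximate $\ell$ by an affine function $h$ whose gradient is orthogonal to no nonzero integer vector. Then $(h\circ\g)'\neq0$ a.e., while $(h\circ\g)'=0$ a.e.\ on $\{h\circ\g=0\}$. So $\{h=0\}$ is negligible.
\end{proof}

The directions of the curves in the planar carpets are determined precisely in \cite{dt}.

\medskip
\noindent\textbf{Assumptions:} Until the end of Section \ref{s6} we assume the following.
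\begin{itemize}
\item[(A1)] The distance $d$ is finite and continuous on $K\times K$.
\item[(A2)] $H\in C(\R^N\times\R^N)$, and $H(x,p)\to+\infty$ as $|p|\to\infty$, locally uniformly in $x$. The datum $u_0$ is Lipschitz on $\R^N$.
\end{itemize}
The quasiconvex envelope of $H$ is
\[
\bar H(x,p):=\min\Big\{\max_{0\le i\le N}H(x,p_i):\ p\in\co\{p_0,\dots,p_N\}\Big\}.
\]
By Carath\'eodory's theorem, the sublevel sets of $\bar H(x,\cdot)$, strict or not, are the convex hulls of those of $H(x,\cdot)$. Translating all the $p_i$ by the same vector shows that $\bar H$ is continuous, so it satisfies (A2). Where stated, we also assume the following.
\begin{itemize}
\item[(A3)] For $x\in K$ and $\la\in\R$, every point of $\co\{H(x,\cdot)<\la\}$ lies in the convex hull of a single connected component of $\{H(x,\cdot)<\la\}$.
\end{itemize}
This holds when the strict sublevel sets are connected, for example for $H=a(x,p/|p|)|p|^k-f(x)$ with $k>0$ and any continuous $a>0$. It also holds for every radial Hamiltonian $h(x,|p|)$, since spheres are connected.

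\section{The Hamilton--Jacobi equation on the prefractal}\label{s3}

By \emph{prefractals} we mean bounded Lipschitz domains $\Om_n$ such that
\[
K\subset\overline\Om_n,\qquad \max_{x\in\overline\Om_n}\dist(x,K)\to0 .
\]
Examples are smooth neighborhoods of $K$ and the usual planar pre-carpets. Near each point of the closure of a Lipschitz domain $\Om$ there are $\nu\in\R^N$ and $c>0$ such that
\begin{equation}\label{cone}
B(y+\e\nu,c\e)\subset\Om\qquad\text{for $y\in\overline\Om$ near that point and small $\e>0$}.
\end{equation}
Let $U$ be Lipschitz on $\overline\Om$, with $DU\in C$ a.e.\ in $\Om\cap B$, where $B$ is an open ball and $C$ is compact and convex. Then
\begin{equation}\label{along}
U(\g(l))-U(\g(0))\le\int_0^l\sigma_C(\dot\g)\,ds\qquad\text{for every curve $\g$ in }\overline\Om\cap B .
\end{equation}
To see this, cut $\g$ into short pieces, translate each of them into $\Om$ by \eqref{cone}, and mollify $U$.

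\begin{Definition}\label{super}
Let $F\subset\R^N$ be compact and let $v:F\times[0,\infty)\to\R$ be lower semicontinuous. For $x\in F$ and $t>0$, let $D^-v(x,t)$ be the set of the pairs $(D\phi,\phi_t)(x,t)$, where $\phi\in C^1(\R^{N+1})$ and $v-\phi$ has a local minimum at $(x,t)$ relative to $F\times(0,\infty)$. We call $v$ a \emph{supersolution on $F$} for $H$ if
\[
\tau+H(x,p)\ge0\qquad\forall (x,t)\in F\times(0,\infty),\ (p,\tau)\in D^-v(x,t).
\]
\end{Definition}

The state constraint problem \cite{so,cdl} on the prefractal is
\begin{equation}\label{HJn}
\begin{cases}
\partial_tu_n+H(x,Du_n)\le0&\text{in }\Om_n\times(0,\infty),\\
\partial_tu_n+H(x,Du_n)\ge0&\text{on }\overline\Om_n\times(0,\infty),\\
u_n(\cdot,0)=u_0 .
\end{cases}
\end{equation}
The first line has the usual viscosity meaning, and the second that of Definition \ref{super}. The next two propositions follow the classical arguments of \cite{so,cdl}. We include the proofs because we need an arbitrary set $F$ and Lipschitz boundaries.

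\begin{Proposition}\label{compn}
Let $u$ be Lipschitz on $\overline\Om_n\times[0,\infty)$ and a viscosity subsolution in $\Om_n\times(0,\infty)$. Let $v$ be a supersolution on a compact set $F\subset\overline\Om_n$. If $u\le v$ on $F\times\{0\}$, then $u\le v$ on $F\times[0,\infty)$.
\end{Proposition}
\begin{proof}
Otherwise, for some $T,\eta>0$, the function $u-v-\eta/(T-t)$ has a positive maximum $M$ over $F\times[0,T)$ at a point $(x_0,t_0)$, with $t_0>0$. Take $\nu$ as in \eqref{cone} at $x_0$ and set
\[
P=\e^{-2}\big(|x-y-\e\nu|^2+(t-s)^2\big)+|y-x_0|^2+(s-t_0)^2 .
\]
Let $(x,y,t,s)$ maximize $u(x,t)-v(y,s)-\eta/(T-s)-P$ over $\overline\Om_n\times F\times[0,T+1]\times[0,T)$. The maximum is at least the value at $(x_0+\e\nu,x_0,t_0,t_0)$, which is $M-O(\e)$. It is at most $M+\Lip(u)(|x-y|+|t-s|)-P$. Hence $P\to0$ as $\e\to0$. In particular $x\in\Om_n$, and $t,s$ are interior points.

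With $p=2\e^{-2}(x-y-\e\nu)$, the two viscosity inequalities give
\[
\eta T^{-2}+2(s-t_0)\le H\big(y,p-2(y-x_0)\big)-H(x,p).
\]
Since $|p|\le\Lip(u)$, letting $\e\to0$ gives a contradiction.
\end{proof}

Let $x$ range over a ball containing all the $\overline\Om_n$. Fix $C_0>0$ such that $H\ge-C_0$, and $H(x,p)\le C_0$ for $|p|\le\Lip(u_0)$. Fix $R$ such that $H(x,p)\le C_0$ implies $|p|\le R$.

\begin{Proposition}\label{existn}
Problem \eqref{HJn} has a unique Lipschitz solution $u_n$. It satisfies $|\partial_tu_n|\le C_0$ and $|Du_n|\le R$ a.e.
\end{Proposition}
\begin{proof}
Uniqueness follows from Proposition \ref{compn}. Let $\mathcal P$ be the family of the Lipschitz subsolutions $w$ such that $w(\cdot,0)=u_0$ and $w+C_0t$ is nondecreasing in $t$. It contains $u_0-C_0t$, and its elements satisfy the stated bounds. Hence its supremum $u$ belongs to $\mathcal P$.

If $u$ were not a supersolution on $\overline\Om_n$, the bump construction of Perron's method would give a Lipschitz subsolution $w\ge u$, $w\ne u$, with the same initial datum. Set
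\[
\hat w(x,t)=\max_{0\le s\le t}\{w(x,s)-C_0(t-s)\}.
\]
A test function touching $\hat w$ from above touches either $u_0-C_0t$ or a translate of $w$. So $\hat w\in\mathcal P$, which contradicts $\hat w\ge w$.
\end{proof}

\begin{Proposition}\label{limit}
The functions $u_n$ converge locally uniformly on $K\times[0,\infty)$. Their limit $u^H$ is the least supersolution $v$ on $K$ with $v(\cdot,0)\ge u_0$. In particular, it does not depend on the prefractals. Moreover
\begin{equation}\label{lip}
|u^H(x,t)-u^H(y,s)|\le R\,d(x,y)+C_0|t-s| .
\end{equation}
\end{Proposition}
\begin{proof}
By \eqref{along}, each $u_n$ satisfies \eqref{lip} on $K$. By (A1), the $u_n$ are therefore equicontinuous there. For $x\in K$, let $\underline u(x,t)$ be the lower limit of $u_n(y,s)$ as $n\to\infty$, $\overline\Om_n\ni y\to x$ and $s\to t$. This function is lower semicontinuous, and $|\underline u-u_0|\le C_0t$.

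Suppose that $\underline u-\phi$ has a strict local minimum at a point of $K\times(0,\infty)$. Consider the minimum points of $u_n-\phi$ in a small closed ball about it. They accumulate only on $K\times\R$, so a subsequence converges to that point. Hence $\underline u$ is a supersolution on $K$.

Proposition \ref{compn} gives $u_n\le v$ on $K$ for every supersolution $v$ with $v(\cdot,0)\ge u_0$. In particular $u_n\le\underline u\le\liminf_k u_k$ on $K$, and all the assertions follow.
\end{proof}

For convex Hamiltonians, the description of a constrained value function as a least supersolution is familiar from viability theory; see \cite{fp}.

\section{Supersolutions on a thin set}\label{s4}

In this section we show that on a thin set the supersolution inequality improves by itself.

\begin{Theorem}\label{convexif}
Let $K$ be thin, let $v$ be a supersolution on $K$ for $H$, and let $(p_0,\tau_0)\in D^-v(x_0,t_0)$. Then $p_0$ does not belong to the convex hull of any connected component of $\{H(x_0,\cdot)<-\tau_0\}$. In particular, under {\rm(A3)}, $H$ and $\bar H$ have the same supersolutions on $K$.
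\end{Theorem}

We need an approximation lemma, which we prove at the end of the section. Its proof minimizes an integral over curves, as is done for width functions and locally flat functions in \cite{acp,ba,agpp}.

\begin{Lemma}\label{approx}
Let $E\subset\R^N$ be compact, let $O_1,O_2\subset\R^N$ be disjoint open sets, and let $C_1,C_2$ be compact convex sets containing $0$. Suppose that $U\in C(E)$ satisfies
\begin{equation}\label{hyp}
U(\g(l))-U(\g(0))\le\sum_{i=1,2}\int_0^l{\bf1}_{O_i}(\g)\,\sigma_{C_i}(\dot\g)\,ds
\end{equation}
for every curve $\g$ in $E$. Then for every $\e>0$ there is $w\in C^\infty(\R^N)$ such that $|w-U|\le\e$ and $\dist(Dw,C_1\cup C_2)\le\e$ on $E$.
\end{Lemma}

Thinness enters only through the following consequence.

\begin{Lemma}\label{wedge}
Let $K$ be thin, let $a,b,c,x_*\in\R^N$, and let $\e>0$. There is $w\in C^\infty(\R^N)$ such that, on $K$,
\[
\big|w-\min\{a\cdot(x-x_*),c\cdot(x-x_*)\}\big|\le\e,\qquad \dist\big(Dw,[a,b]\cup[b,c]\big)\le\e .
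\]
\end{Lemma}
\begin{proof}
Subtracting an affine function, we may assume $b=0$. Let $h$ be given by Definition \ref{thin} for $\ell=(a-c)\cdot(x-x_*)$ and $\e/2$. The function $U=c\cdot(x-x_*)+\min\{h,0\}$ differs from the wedge by at most $\e/2$ on $K$. Set
\[
O_1=\{h<0\},\quad C_1=[0,a]+\overline B(0,\e/2),\qquad O_2=\{h>0\},\quad C_2=[0,c].
\]
Then $U$ is $C^1$ in $O_i$, and $DU\in C_i$ on $K\cap O_i$. A curve in $K$ lies in $O_1\cup O_2$ for a.e.\ $s$, so \eqref{hyp} holds with $E=K$. Now apply Lemma \ref{approx} with $\e/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convexif}]
Let $Z$ be the set of those $p$ for which $(x_0,t_0,p,\tau_0)$ is not in the closure of
\[
\{(x,t,p',\tau):\ (p',\tau)\in D^-v(x,t)\}.
\]
The set $Z$ is open, contains $\{H(x_0,\cdot)<-\tau_0\}$, and does not contain $p_0$. So it suffices to show that its components are convex. We claim that
\begin{equation}\label{triangle}
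[a,b]\cup[b,c]\subset Z\quad\Longrightarrow\quad[a,c]\subset Z .
\end{equation}

Suppose instead that there is $p\in[a,c]\setminus Z$. Then there are $(x_k,t_k)\to(x_0,t_0)$ and test functions $\phi_k$ such that $v-\phi_k$ has a strict local minimum at $(x_k,t_k)$ and $(D\phi_k,\partial_t\phi_k)(x_k,t_k)\to(p,\tau_0)$. Since $p\in[a,c]$, the wedge
\[
g_k(x)=\min\{(a-p)\cdot(x-x_k),\,(c-p)\cdot(x-x_k)\}
\]
is nonpositive, and it vanishes at $x_k$. Hence $v-\phi_k-g_k$ also has a strict local minimum at $(x_k,t_k)$.

Approximate $g_k$ by a smooth function $w_k$ using Lemma \ref{wedge}, with the points $a-p$, $b-p$, $c-p$ and with $\e=\e_k\le1/k$. If $\e_k$ is small enough, $v-\phi_k-w_k$ has a local minimum at a point $(x_k',t_k')$ within $1/k$ of $(x_k,t_k)$, at which the derivatives of $\phi_k$ have changed by less than $1/k$. Then
\[
(D\phi_k+Dw_k,\partial_t\phi_k)(x_k',t_k')\in D^-v(x_k',t_k').
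\]
A subsequence of these pairs converges to $(p',\tau_0)$ with $p'\in[a,b]\cup[b,c]$. Thus $p'\notin Z$, a contradiction. This proves \eqref{triangle}.

Two points in the same component of $Z$ are joined by a polygonal line in $Z$, with vertices $a_0,\dots,a_k$. By \eqref{triangle} and induction, $[a_0,a_j]\subset Z$ for every $j$. So the components are convex.

Under (A3) we conclude that $\tau_0+\bar H(x_0,p_0)\ge0$. Conversely, a supersolution for $\bar H$ is one for $H$, because $\bar H\le H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Let $\delta=\e/2$. Choose nonnegative continuous functions $\chi_{i,k}$ increasing to ${\bf1}_{O_i}$ as $k\to\infty$, and set
\[
\varrho_k(x,q)=\sum_{i=1,2}\chi_{i,k}(x)\sigma_{C_i}(q)+\big(\delta+k\dist(x,E)\big)|q| .
\]
This function is continuous, and it is convex and positively homogeneous in $q$. Since $0\in C_i$, it is nondecreasing in $k$ and at least $\delta|q|$. Define
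\[
w_k(x)=\inf\Big\{U(\g(0))+\int_0^l\varrho_k(\g,\dot\g)\,ds\Big\},
\]
where $\g$ ranges over the curves in $\R^N$ from a point of $E$ to $x$. Then $w_k$ is locally Lipschitz, $w_k\le w_{k+1}\le U$ on $E$, and
\begin{equation}\label{grad}
Dw_k(x)\cdot q\le\varrho_k(x,q)\qquad\text{for a.e.\ $x$ and all $q$}.
\end{equation}

Fix $x\in E$, and let $\g_k$ be optimal for $w_k(x)$ up to $1/k$. The lengths of the $\g_k$ are at most $(\operatorname{osc}U+1)/\delta$. Parametrize them on $[0,1]$ with constant speed. A subsequence converges uniformly, and its derivatives weakly, to a Lipschitz path $\g$ from $E$ to $x$. By monotonicity in $k$ and weak lower semicontinuity,
\[
\lim_k w_k(x)\ge U(\g(0))+\int_0^1\varrho_j(\g,\dot\g)\,ds\qquad\forall j .
\]
Let $j\to\infty$. We find first that $\dist(\g,E)|\dot\g|=0$ a.e., so that $\g$ stays in $E$. Monotone convergence and \eqref{hyp} then give $\lim_kw_k(x)\ge U(x)$. By Dini's theorem we can fix $k$ such that $|w_k-U|\le\delta$ on $E$.

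Let $w$ be a mollification of $w_k$ at a sufficiently small scale. By \eqref{grad} and the continuity of $\varrho_k$, on $E$ we have $|w-U|\le\e$ and $Dw(x)\cdot q\le\varrho_k(x,q)+\delta|q|$ for all $q$. At each $x$, at most one of the numbers $\chi_{i,k}(x)$ is nonzero. So there is $i$ such that $Dw(x)\cdot q\le\sigma_{C_i}(q)+\e|q|$ for all $q$, that is, $\dist(Dw(x),C_i)\le\e$.
\end{proof}

\section{The Hamilton--Jacobi equation on the fractal}\label{s5}

We now define solutions of \eqref{HJbar} and identify $u^H$. Set
\[
m(x)=\min_pH(x,p),\qquad \sigma^\la(x,q)=\max\{p\cdot q:\ H(x,p)\le\la\}\quad\text{for }\la\ge m(x).
\]
Both functions are unchanged if $H$ is replaced by $\bar H$. The function $\sigma^\la(x,q)$ is upper semicontinuous, and it is strictly increasing in $\la$ when $q\ne0$. If $m(x_0)\le\la'<\la$, there are an open ball $B$ centered at $x_0$ and a nonempty compact convex set $C$ such that
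\begin{equation}\label{freeze}
\{\bar H(x,\cdot)\le\la'\}\subset C\subset\{\bar H(x,\cdot)\le\la\}\qquad\forall x\in B .
\end{equation}
Indeed, we can take $C=\{\bar H(x_0,\cdot)\le(\la+\la')/2\}$.

Subsolutions are tested along curves, as in \cite{ghn,na}, while supersolutions are tested as in Definition \ref{super}. Both conditions are local.

\begin{Definition}\label{sub}
A function $u\in C(K\times[0,\infty))$ is a \emph{subsolution on $K$} if the following conditions hold.
\begin{itemize}
\item[i)] For every $x\in K$, the function $t\mapsto u(x,t)+m(x)t$ is nonincreasing.
\item[ii)] Let $\g:[0,l]\to K$ be a curve, $\la>\max m\circ\g$ and $\psi\in C^1(\R)$. If
\[
(s,t)\mapsto u(\g(s),t)-\int_0^s\sigma^\la(\g,\dot\g)\,dr-\psi(t)
\]
has a local maximum at $(s_0,t_0)\in(0,l]\times(0,\infty)$, then $\psi'(t_0)+\la\le0$.
\end{itemize}
A \emph{solution} of \eqref{HJbar} is a subsolution on $K$ which is a supersolution on $K$ for $\bar H$ and equals $u_0$ at $t=0$.
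\end{Definition}

We will use an integrated form of ii). Let $I\subset(0,\infty)$ be a compact interval and let $\psi\in C^1(I)$. Call $(I,\psi,\la)$ \emph{admissible} for $u$ on $E\subset K$ if $\psi'+\la>0$ on $I$ and, for every $x\in E$, the maximum
\begin{equation}\label{U}
U(x)=\max_{t\in I}\{u(x,t)-\psi(t)\}
\end{equation}
is attained at neither endpoint of $I$. If i) holds, then $m(x)\le-\psi'(t)<\la$ at any maximum point $t$.

\begin{Lemma}\label{integrated}
A continuous function $u$ satisfying {\rm i)} is a subsolution if and only if
\begin{equation}\label{E}
U(\g(l))-U(\g(0))\le\int_0^l\sigma^\la(\g,\dot\g)\,ds
\end{equation}
whenever $\g$ is a curve in $K$ and $(I,\psi,\la)$ is admissible on its image. Consequently, locally uniform limits of subsolutions are subsolutions.
\end{Lemma}
\begin{proof}
If \eqref{E} fails, then $U(\g(s))-\int_0^s\sigma^\la$ attains its maximum at some $s_0>0$. Together with a maximum point $t_0$ in \eqref{U} for $x=\g(s_0)$, this violates ii).

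Conversely, suppose that ii) fails at $(s_0,t_0)$. Add $(t-t_0)^2$ to $\psi$, and choose $\la'<\la$ with $\psi'(t_0)+\la'>0$. If $I$ is a small interval centered at $t_0$ and $s<s_0$ is close to $s_0$, then $(I,\psi,\la')$ is admissible on $\g([s,s_0])$. The local maximum gives
\[
U(\g(s_0))-U(\g(s))\ge\int_s^{s_0}\sigma^\la(\g,\dot\g)\,dr>\int_s^{s_0}\sigma^{\la'}(\g,\dot\g)\,dr ,
\]
so \eqref{E} fails. The last assertion follows because admissibility on a compact set persists under small uniform perturbations of $u$.
\end{proof}

\begin{Lemma}\label{issub}
The function $u^H$ is a subsolution on $K$.
\end{Lemma}
\begin{proof}
It suffices to consider the restriction of $u_n$ to $K$. Condition i) holds because $\partial_tu_n+m\le0$ a.e. Let $(I,\psi,\la)$ be admissible for $u_n$ on a curve $\g$, and choose $\la'<\la$ with $\psi'+\la'>0$ on $I$. Formula \eqref{U} defines a Lipschitz function $U$ on $\overline\Om_n$. Near $\g$ the maximum is attained in the interior of $I$. So in the part of $\Om_n$ near $\g$ we have $H(x,DU)\le\la'$ in the viscosity sense, and hence a.e. Cut $\g$ into pieces lying in balls where \eqref{freeze} holds. Applying \eqref{along} to each piece gives \eqref{E}.
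\end{proof}

The comparison principle does not require thinness. As in \cite{ls2}, its proof freezes the time derivative in order to reach a stationary problem.

\begin{Proposition}\label{comp}
Let $u$ be a subsolution on $K$, and let $v$ be a supersolution on $K$ for $\bar H$. If $u\le v$ at $t=0$, then $u\le v$ on $K\times[0,\infty)$.
\end{Proposition}
\begin{proof}
Otherwise $u-v-\eta/(T-t)$ is positive somewhere in $K\times[0,T)$, for some $T,\eta>0$. For small $\e$, which we now fix, the function
\[
u(x,t)-v(x,s)-\frac{(t-s)^2}{2\e}-\frac\eta{T-t}
\]
attains its maximum over $K\times[0,T)\times[0,T+1]$ at a point $(x_0,t_0,s_0)$ with $t_0>0$ and $0<s_0<T+1$. Put $a=(t_0-s_0)/\e$, $A=1+1/\e$, and
\[
\psi(t)=\frac\eta{T-t}+a(t-t_0)+A(t-t_0)^2,\qquad\chi(s)=a(s-s_0)-A(s-s_0)^2 .
\]
Expanding $(t-s)^2$ about $(t_0,s_0)$, we find a constant $M$ such that
\begin{equation}\label{sep}
[u(x,t)-\psi(t)]-[v(x,s)-\chi(s)]\le M-(t-t_0)^2-(s-s_0)^2 ,
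\end{equation}
with equality at $(x_0,t_0,s_0)$.

Since $\psi'(t_0)>a$, we can choose $-\psi'(t_0)<\la'<\la<-a$. By \eqref{sep}, $t_0$ is a strict maximum point of $u(x_0,\cdot)-\psi$. So $(I,\psi,\la')$ is admissible on $E=K\cap\overline B(x_0,r)$ for a small interval $I$ centered at $t_0$ and a small $r$. We may assume that \eqref{freeze} holds on $E$. By Lemma \ref{integrated},
\[
U(\g(l))-U(\g(0))\le\int_0^l\sigma_C(\dot\g)\,ds\qquad\text{for every curve $\g$ in $E$}.
\]
Subtract a linear function with gradient in $C$, and apply Lemma \ref{approx} with $O_1=\R^N$, $O_2=\emptyset$ and $C_2=\{0\}$. We obtain smooth functions $w_k$ such that $w_k\to U$ and $\dist(Dw_k,C)\to0$ uniformly on $E$.

By \eqref{sep}, the function $v(x,s)-\chi(s)-U(x)+|x-x_0|^2$ has a strict minimum over $E\times[0,T+1]$ at $(x_0,s_0)$. With $w_k$ in place of $U$, it has minimum points $(x_k,s_k)\to(x_0,s_0)$. Therefore, for large $k$,
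\[
\chi'(s_k)+\bar H\big(x_k,Dw_k(x_k)-2(x_k-x_0)\big)\ge0 .
\]
Since $\bar H(x_0,\cdot)\le\la$ on $C$, we get $a+\la\ge0$ in the limit. This contradicts the choice of $\la$.
\end{proof}

\begin{Theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}. Then problem \eqref{HJbar} has a unique solution, namely $u^{\bar H}$. If $K$ is thin and {\rm(A3)} holds, then the solutions $u_n$ of \eqref{HJn} with the original Hamiltonian $H$ converge to it locally uniformly on $K\times[0,\infty)$; that is,
\[
u^H=u^{\bar H}.
\]
If $H$ is quasiconvex in $p$, the convergence holds without thinness.
\end{Theorem}
\begin{proof}
Proposition \ref{limit} and Lemma \ref{issub}, applied to $\bar H$, show that $u^{\bar H}$ is a solution. It is unique by Proposition \ref{comp}. If $H$ is quasiconvex, then $H=\bar H$. If $K$ is thin and (A3) holds, then $H$ and $\bar H$ have the same supersolutions by Theorem \ref{convexif}, and so $u^H=u^{\bar H}$ by Proposition \ref{limit}.
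\end{proof}

For anisotropic eikonal equations the limit is explicit.

\begin{Corollary}\label{formula}
Let $K$ be thin. Let $H(x,\cdot)$ be positively homogeneous of degree one and positive away from $0$, but not necessarily convex. Let $L(y,x)$ be the minimum of $\int\sigma^1(\g,\dot\g)\,ds$ over the curves in $K$ from $y$ to $x$. Then
\begin{equation}\label{HL}
u^H(x,t)=\min\{u_0(y):\ y\in K,\ L(y,x)\le t\}.
\end{equation}
\end{Corollary}
\begin{proof}
The sublevel sets are star-shaped, so (A3) holds. Here $m=0$ and $\sigma^\la=\la\sigma^1$. The function $\sigma^1$ is continuous, convex in $q$ and comparable to $|q|$. Hence the minimum defining $L$ exists, and $L$ is comparable to $d$.

Let $W$ be the right-hand side of \eqref{HL}. It is nonincreasing in $t$. Shortening optimal curves shows that it is Lipschitz in $t$. Moreover $W(x',t+h)\le W(x,t)$ whenever $L(x,x')\le h$. So $W$ is continuous.

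At a local maximum as in Definition \ref{sub} ii), compare $(s_0,t_0)$ with $(s,t_0-h)$, where $h=\int_s^{s_0}\sigma^1$. This gives $\la h+\psi(t_0)-\psi(t_0-h)\le0$, and so $\psi'(t_0)+\la\le0$. Thus $W$ is a subsolution.

Let $W-\phi$ have a local minimum at $(x,t)$, and let $y$ be optimal in \eqref{HL}. If $L(y,x)<t$, then $W(x,\cdot)$ is constant just before $t$, so $\phi_t\ge0\ge-\bar H$. Otherwise, let $x_h$ be the point of an optimal curve with $L(y,x_h)=t-h$. Then $W(x_h,t-h)\le W(x,t)$. Using $p\cdot q\le\bar H(z,p)\sigma^1(z,q)$ along the curve, we get
\[
0\le\phi(x,t)-\phi(x_h,t-h)\le h\big(\phi_t+\bar H(x,D\phi)\big)(x,t)+o(h).
\]
So $W$ solves \eqref{HJbar}, and Theorem \ref{main} applies.
\end{proof}

For $H=|p|/f(x)$ on the gasket, a front starting from a finite set $\Gamma$ reaches $x$ at time $\min_{y\in\Gamma}L(y,x)$. This is the solution of \cite{ccm} with zero boundary data. We next show that the interior approximation used there remains valid for general Hamiltonians. Let $S$ be the planar gasket, and let $S^n$ be the union of the sides of its triangles of level $n$.

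\begin{Proposition}\label{networks}
Let $u$ and $v_n$ be the solutions of \eqref{HJbar} on $S$ and on $S^n$, respectively. Then $\max_{S^n\times[0,T]}|v_n-u|\to0$ for every $T$.
\end{Proposition}
\begin{proof}
Subsolutions restrict to subsets, so Proposition \ref{comp} gives $u\le v_{n+1}\le v_n$ on $S^n$. The sets $S^n$ satisfy \eqref{Q} with a common $Q$, so the $v_n$ are equi-Lipschitz by \eqref{lip}. Hence they converge, in the stated sense, to a Lipschitz function $v\ge u$ which satisfies i) and $v(\cdot,0)=u_0$. By Proposition \ref{comp}, it remains to verify \eqref{E} for $v$.

Let $(I,\psi,\la)$ be admissible for $v$ on a nonconstant curve $\g$ in $S$. Choose $\la'<\la$ with $\psi'+\la'>0$ on $I$. After subdividing $\g$, we may assume that it lies in a ball where \eqref{freeze} holds. For large $n$, let $x_0,\dots,x_k$ be the vertices of $S^n$ visited by $\g$, in order and without consecutive repetitions. Consecutive vertices are joined by an edge of $S^n$. The resulting polygonal line is within $2^{-n}$ of $\g$, and its endpoints are within $2^{-n}$ of those of $\g$. So $(I,\psi,\la')$ is admissible for $v_n$ on it. Let $U_n$ be the function \eqref{U} for $v_n$. By \eqref{E} and Jensen's inequality,
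\[
U_n(x_k)-U_n(x_0)\le\sum_j\sigma_C(x_{j+1}-x_j)\le\int_0^l\sigma_C(\dot\g)\,ds+O(2^{-n}).
\]
Since $\sigma_C\le\sigma^\la$ along $\g$, letting $n\to\infty$ gives \eqref{E}.
\end{proof}

\begin{Remark}
The analogous statement for the carpet and the sides of its squares is false. The carpet contains the segment from $(0,1/2)$ to $(1/2,1)$, whose length is not approximated by paths parallel to the axes.
\end{Remark}

\section{Sets on which nonconvexity survives}\label{s6}

\begin{Theorem}\label{converse}
Let $K$ be either a subset of $\R^2$ satisfying \eqref{Q}, or a grid self-similar set satisfying {\rm(A1)}. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $K$ is thin;
\item[(ii)] $u^H=u^{\bar H}$ for all $H$ and $u_0$ satisfying {\rm(A2)} and {\rm(A3)}.
\end{itemize}
For grid self-similar sets, they hold if and only if $K$ contains no flat disc.
\end{Theorem}

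Statement (ii) fails as soon as all the paths in a small cone of directions stay essentially inside $K$. To make this precise, let $e,f,e^*,f^*$ be vectors of length at most $\sqrt2$ such that $e^*\cdot e=f^*\cdot f=1$ and $e^*\cdot f=f^*\cdot e=0$. For $0<\alpha\le1/4$ set
\[
V=[e-\alpha f,\,e+\alpha f],\qquad\Lambda=\big\{\theta f^*+\alpha(\tfrac12-|\theta|)e^*:\ |\theta|\le1\big\}.
\]

\begin{Lemma}\label{survive}
Let $z\in K$ and $r>0$. Suppose that every Lipschitz path $\zeta:[0,r]\to\R^N$ with $\zeta(0)=z$ and $\dot\zeta\in V$ a.e.\ satisfies
\begin{equation}\label{stay}
|\{s:\ \zeta(s)\notin K\}|\le\kappa r ,
\end{equation}
where either $\kappa=0$, or \eqref{Q} holds and $\kappa=\alpha/(100Q)$. Let $H(p)=\dist(p,\Lambda)$ and $u_0=0$. Then {\rm(A3)} holds and $u^{\bar H}=0$, but $u^H(z,2r)\le-\alpha r/4$.
\end{Lemma}
\begin{proof}
The sublevel sets of $H$ are connected because $\Lambda$ is. Since $0\in\co\Lambda$, we have $\bar H(0)=0=\min\bar H$, and so $u^{\bar H}=0$. On $\Lambda$ we have $\sigma_V=\alpha/2$, and $|q|\le2$ for $q\in V$. Hence
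\begin{equation}\label{Hbelow}
2H(p)\ge\alpha/2-\sigma_V(p)\qquad\forall p .
\end{equation}

Take as prefractals neighborhoods of $K$, and fix $n$. In Proposition \ref{existn} we can take $C_0=1/4$ and $R=2$. Also $u_n\le0$, because $H\ge0$. Let $K_\e=\{\dist(\cdot,K)\le\e\}$, with $\e$ so small that $K_{2\e}\subset\Om_n$.

Assume \eqref{Q}. Then any $x,y\in K_\e$ are joined in $K_{2\e}$ by a curve of length at most $5Q|x-y|$: use the segment if $|x-y|\le\e$, and pass through $K$ otherwise. So $u_n(\cdot,t)$ is $10Q$-Lipschitz on $K_\e$. If instead $\kappa=0$, let $Q\ge1$ be any constant with this last property. Define on $\R^N\times[0,\infty)$
\[
W(x,s)=\min\Big\{0,\ \min_{y\in K_\e}\big(u_n(y,2s)+10Q|x-y|\big)\Big\}.
\]
Then $W(x,s)=u_n(x,2s)$ on $K_\e$ and $W(\cdot,0)=0$. Moreover $W$ is $10Q$-Lipschitz in $x$ and $\frac12$-Lipschitz in $s$.

Let $g=\min\{1,\dist(\cdot,K)/\e\}$. We use \eqref{Hbelow} where $g<1$, and the Lipschitz bounds where $g=1$, to obtain
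\[
W_s-\sigma_V(DW)\le21Q\,g(x)-\alpha/2\qquad\text{in }\R^N\times(0,\infty)
\]
in the viscosity sense. The corresponding equation is the Bellman equation for the dynamics $\dot\zeta\in V$ with a bounded Lipschitz running payoff. Its value function is therefore above the subsolution $W$ \cite[Chapter III]{bcd}. By \eqref{stay},
\[
u_n(z,2r)\le\sup_\zeta\int_0^r\big(21Q\,g(\zeta)-\alpha/2\big)\,ds\le(21Q\kappa-\alpha/2)r\le-\alpha r/4 .
\]
Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} shows that (i) implies (ii). If $K$ contains a flat disc, then Lemma \ref{survive} applies with $\kappa=0$ and (ii) fails. Together with Proposition \ref{examples}, this settles the self-similar case.

Let now $K\subset\R^2$ satisfy \eqref{Q} and not be thin. We look for $z$, $r$ and $V$ satisfying \eqref{stay}. After a similarity, we may assume that $K\subset\{0<x_1<1\}$ and that Definition \ref{thin} fails for a nonzero multiple of $x_2$. For $\xi\in C([0,1])$ set
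\[
J(\xi)=|\{s:\ (s,\xi(s))\in K\}| .
\]
Since $K$ is closed, $J$ is upper semicontinuous under uniform convergence. A $C^1$ graph with $J=0$ is negligible, so $J>0$ on a ball of $C^1([0,1])$ centered at $0$. By Baire's theorem, $J$ is bounded below by a positive constant on a smaller ball. Thus there are $\xi_0\in C^1$ and $\rho,\eta\in(0,1)$ such that $J(\xi)\ge\eta$ and $|\dot\xi|\le1$ for all the $C^1$ elements $\xi$ of
\[
\cX=\{\xi\text{ Lipschitz}:\ \xi(0)=\xi_0(0),\ |\dot\xi-\dot\xi_0|\le\rho\ \text{a.e.}\}.
\]

Put $M=16/(\eta\rho^2)$ and
\[
\mathcal E(\xi)=J(\xi)+M\int_0^1(\dot\xi-\dot\xi_0)^2\,ds .
\]
Choose $\alpha\le\rho/8$ so small that $8M\alpha^2\le\kappa/4$, where $\kappa=\alpha/(100Q)$. The $C^1$ elements are dense in $\cX$ for the $W^{1,2}$ norm, and $\mathcal E$ is upper semicontinuous for this norm. So there is $\xi\in\cX\cap C^1$ with
\begin{equation}\label{almost}
\mathcal E(\xi)<\inf_{\cX}\mathcal E+\kappa\eta/16 .
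\end{equation}
In particular $\mathcal E(\xi)\le\mathcal E(\xi_0)+1\le2$. By Chebyshev's inequality, the set
\[
A=\{s:\ (s,\xi(s))\in K,\ |\dot\xi(s)-\dot\xi_0(s)|\le\rho/2\}
\]
has measure at least $\eta/2$.

For a density point $s_0\in A$, take
\[
z=(s_0,\xi(s_0)),\quad e=(1,\dot\xi(s_0)),\quad f=(0,1),\quad e^*=(1,0),\quad f^*=(-\dot\xi(s_0),1).
\]
Suppose that \eqref{stay} fails for every such $s_0$ and every small $r$. A path violating it is the graph of a function $\xi+\omega$ on $[s_0,s_0+r]$, with $\omega(s_0)=0$ and $|\dot\omega|\le2\alpha$. Extend $\omega$ to $I=[s_0,s_0+2r]$ by even reflection about $s_0+r$, and by zero outside $I$. For small $r$ we have $\xi+\omega\in\cX$.

Since $s_0$ is a density point, $J(\xi+\omega)-J(\xi)\le-\kappa r+o(r)$. Since $\int_I\dot\omega=0$ and $\dot\xi-\dot\xi_0$ is continuous, the integral term of $\mathcal E$ increases by at most $8M\alpha^2r+o(r)$. Therefore, for small $r$,
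\[
\mathcal E(\xi+\omega)-\mathcal E(\xi)\le-\kappa r/2=-\kappa|I|/4 .
\]
By Vitali's theorem there are finitely many disjoint intervals $I$ of this kind with total length at least $\eta/4$. Modifying $\xi$ on all of them decreases $\mathcal E$ by at least $\kappa\eta/16$, which contradicts \eqref{almost}. So \eqref{stay} holds for some $s_0$ and $r$, and (ii) fails by Lemma \ref{survive}.
\end{proof}

\begin{Remark}
In the plane, neither zero area nor empty interior is the correct criterion. Remove from the unit square a family of open discs whose closures are disjoint and lie in its interior. The remaining set satisfies \eqref{Q} with $Q=\pi/2$. If the discs are dense and their diameters have sum less than $1$, this set is nowhere dense but not thin. On the other hand, discs of small total area can be chosen, finitely many at a time, so as to cover almost all of the trace of each line in a countable dense family. The remaining set is then thin and has positive area.
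\end{Remark}

\section{Front propagation in a metric space}\label{s7}

We now show that formula \eqref{HL} is forced by the geometry alone. Let $(X,\rho)$ be a compact metric space, with closed balls $B_r(x)$. In the spirit of the axioms of \cite{aglm}, call a semigroup $(T_t)_{t\ge0}$ on $C(X)$, with $T_0$ the identity, a \emph{front propagation} if there are $c_1,c_2>0$ such that:
\begin{itemize}
\item[(a)] $T_tu(x)\le T_tv(x)$ whenever $u\le v$ on $B_{c_2t}(x)$;
\item[(b)] $T_t(\phi\circ u)=\phi\circ T_tu$ for every continuous nondecreasing $\phi:\R\to\R$;
\item[(c)] $T_tu(x)\le\min_{B_{c_1t}(x)}u$.
\end{itemize}
These conditions say that the sublevel sets expand by a local monotone rule, with speed between $c_1$ and $c_2$. No convexity is assumed.

\begin{Theorem}\label{huygens}
If $\cH^2(X)=0$, then for every front propagation there is a possibly asymmetric distance $L$ on $X$, with $\rho/c_2\le L\le\rho/c_1$, such that
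\[
T_tu(x)=\min\{u(y):\ L(y,x)\le t\}\qquad\forall u\in C(X),\ x\in X,\ t\ge0 .
\]
\end{Theorem}
\begin{proof}
By (a) and (b), $T_t$ is monotone, commutes with the addition of constants, and is nonexpansive in the uniform norm. Also $t\mapsto T_tu$ is continuous, and it is nonincreasing by (c). Let
\[
\cS=\{u\in C(X):\ T_tu\ge u-t\ \ \forall t\ge0\}.
\]
The elements of $\cS$ are $1/c_1$-Lipschitz, and $\cS$ contains all the $1/c_2$-Lipschitz functions. It is closed under uniform limits, under maxima, and under composition with nondecreasing $1$-Lipschitz functions.

The class $\cS$ is also local. Indeed, suppose that $u$ agrees near each point with some element of $\cS$. By (a) and compactness, $T_tu\ge u-t$ for small $t$. The semigroup property extends this to all $t$.

We claim that $\cS$ is closed under minima. Let $f,g\in\cS$. The Lipschitz map $(f,f-g)$ sends $X$ to a null subset of $\R^2$. By Fubini's theorem, the compact set $Y=f(\{f=g+k\})$ is null for a.e.\ $k$. Choose such a $k$ with $|k|\le\e$, and an open set $G\supset Y$ with $|G|\le\e$. Put
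\[
\phi(r)=\int_0^r{\bf1}_{\R\setminus G}\,ds,\qquad w=\phi\circ\min\{f,g+k\}.
\]
Near a point where $f\ne g+k$, the function $w$ agrees with $\phi\circ f$ or with $\phi\circ(g+k)$. Near a point where $f=g+k$, it is constant. Hence $w\in\cS$. Since $|w-\min\{f,g\}|\le2\e$, the claim follows.

Define $L(y,x)=\sup_{u\in\cS}(u(x)-u(y))$. It satisfies the triangle inequality and the stated bounds. The function $L(y,\cdot)$ is a uniform limit of finite maxima of elements of $\cS$, so it belongs to $\cS$. By the claim, $L(A,\cdot)=\min_{y\in A}L(y,\cdot)$ also belongs to $\cS$ for every nonempty closed set $A$.

Let $\mu<\min\{u(y):L(y,x)\le t\}$ and $A=\{u\le\mu\}$. If $A$ is empty, then $T_tu\ge\mu$. Otherwise $\delta=L(A,x)-t>0$. Take a continuous nondecreasing $\phi$ with $\phi(0)=\min u$ and $\phi=\mu$ on $[\delta,\infty)$. Then $u\ge\phi\circ L(A,\cdot)$, and so $T_tu(x)\ge\phi(L(A,x)-t)=\mu$. This proves one inequality.

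For the other, fix $y$ and consider the arrival time
\[
\theta(z)=\min\{s\ge0:\ T_su(z)\le u(y)\}.
\]
By (c), it is finite and Lipschitz. Let $0<s<\theta(z)-t$ and $v=T_su$. Then $T_tv(z)>u(y)$, and $\theta>s$ wherever $v>u(y)$. Take a continuous nondecreasing $\phi$ equal to $0$ on $(-\infty,u(y)]$ and to $s$ on $[T_tv(z),\infty)$. Then $\theta\ge\phi\circ v$, and so $T_t\theta(z)\ge s$. Since also $T_t\theta\ge0$, we conclude that $\theta\in\cS$. As $\theta(y)=0$, this gives $\theta(x)\le L(y,x)$. Hence $T_tu(x)\le u(y)$ whenever $L(y,x)\le t$.
\end{proof}

\begin{Remark}
The theorem fails if $\cH^2(X)$ is only finite. On a flat two-dimensional torus, $u_t+H(Du)=0$ generates a front propagation for every Lipschitz $H$ that is positively homogeneous of degree one and positive away from $0$. The formula would imply that the minimum of two solutions is a solution. But if $2H(\frac{p+q}2)>H(p)+H(q)$, the minimum of the plane waves with gradients $p$ and $q$ is not a subsolution.
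\end{Remark}

\section{Extensions}\label{s8}

\textbf{Stationary equations:} The proof of Theorem \ref{convexif} is local and concerns only subdifferentials. Applied to functions independent of $t$, it shows under (A3) that $H(x,Dv)\ge0$ and $\bar H(x,Dv)\ge0$ have the same lower semicontinuous solutions on any relatively open subset of a thin set.

\medskip
\textbf{Disconnected sublevel sets:} Without (A3), the limit $u^H$ still exists, and on a thin set each component of a sublevel set is still convexified. Different components need not merge, even on the gasket. Let $K$ contain a segment with midpoint $z$ and unit direction $e$. Take $u_0=0$ and $H(p)=\min\{|p-e|,|p+e|\}$. Then $u^{\bar H}=0$. However $H(p)\ge1-|p\cdot e|$, and the argument of Lemma \ref{survive} with $V=[-e,e]$ gives $u^H(z,t)\le-t$ for small $t$. For such Hamiltonians we have no local notion of subsolution that characterizes $u^H$.

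\medskip
\textbf{Other sets and approximations:} We do not know whether thinness is necessary outside the two classes of Theorem \ref{converse}. Theorem \ref{huygens} describes any limit of approximate front propagations that satisfies (a)--(c), whatever the boundary conditions on the prefractals, but it does not assert that such a limit exists. Fractals without rectifiable curves require a renormalization of $H$ and are not covered here.

\end{document}
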